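# Arithmeticity of relative homotopy automorphism groups beyond the simply connected case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espic and Saleh proved that $\pi_0\mathrm{aut}_A(X)$ is finitely presented when $A\subset X$ are simply connected finite complexes. Kupers showed that it is then arithmetic up to a finite kernel. We prove that it is itself an arithmetic group, for every virtually nilpotent finite complex $X$ and every subcomplex $A$. If $\pi_1X$ is virtually polycyclic and the higher homotopy groups are finitely generated, we prove that $\pi_0\mathrm{aut}(X)$ is arithmetic and that every $\pi_0\mathrm{aut}_A(X)$ is linear over $\mathbb Z$. This answers a question of Baues and Grunewald. We also answer a question of Kupers on mapping class groups.

## 1. Introduction

For a map $A\to X$, let $\mathcal E_A(X)=\pi_0\mathrm{Aut}_A(X)$ be the group of homotopy classes of self-equivalences of $X$ under $A$. For a CW pair this is the group $\pi_0\mathrm{aut}_A(X)$ of [ES]. We write $\mathcal E(X)$ when $A$ is empty. Given $A\to X\to B$, we write $\mathcal E_A^B(X)$ for the corresponding group of self-equivalences under $A$ and over $B$.

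A group is *arithmetic* if it is isomorphic to a subgroup of $G(\mathbb Q)$ commensurable with $G(\mathbb Z)$, for a linear algebraic $\mathbb Q$-group $G$. We call a homomorphism $\Gamma\to G(\mathbb Q)$ an *arithmetic map* if its kernel is finite and its image is an arithmetic subgroup. Admitting an arithmetic map is strictly weaker than being arithmetic: it does not imply residual finiteness [KRW].

### Previous results

*The relative case.* Let $A\subset X$ be simply connected finite complexes. Espic and Saleh [ES] proved that $\mathcal E_A(X)$ is finitely presented and that its rationalization map has finite kernel. Kupers [Ku] proved that this map is an arithmetic map. Berglund and Stoll [BS] constructed algebraic models in the same setting.

*The absolute and pointed cases.* Let $X$ be a finite complex.

- Sullivan [Su2] and Wilkerson [Wi] constructed an arithmetic map on $\mathcal E(X)$ for simply connected $X$. Goldman [Go] gives a corrected proof of Sullivan's extension to nilpotent $X$, including the pointed case. These groups are residually finite; see [Ser], [Mz] and [Go].
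- Triantafillou [Tr] proved arithmeticity up to finite index and finite kernel when $\pi_1X$ is finite; see also [BKK].
- Dror, Dwyer and Kan [DDK] proved that $\mathcal E(X)$ has type $F_\infty$ for virtually nilpotent $X$.

Scheerer [Sc] considered arithmeticity for fibre homotopy equivalences. Baues and Grunewald [BG] proved that $\mathcal E(B\pi)=\mathrm{Out}(\pi)$ is arithmetic for virtually polycyclic $\pi$. After their Theorem 1.16 they ask for an extension to spaces with nonzero higher homotopy groups.

### New results

A space is *of finite type* if it is equivalent to a CW complex with finite skeleta. It is *virtually nilpotent* if it is connected and has a nilpotent finite cover. We call it *polycyclic* if it is connected, $\pi_1$ is virtually polycyclic, and $\pi_i$ is a finitely generated abelian group for all $i\ge2$. Connected finite complexes with finite fundamental group are virtually nilpotent, and virtually nilpotent finite complexes are polycyclic.

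**Theorem A.** *Let $X$ be a polycyclic space and $A\to X$ any map. Assume either that $A$ and $X$ are equivalent to finite complexes, or that $A$ is of finite type and $X$ has only finitely many nonzero homotopy groups.*

1. *If $X$ is virtually nilpotent, then $\mathcal E_A(X)$ is arithmetic.*
2. *The group $\mathcal E(X)$ is arithmetic.*
3. *The group $\mathcal E_A(X)$ has an arithmetic normal subgroup with finitely generated virtually abelian quotient. It embeds in some $\mathrm{GL}_n(\mathbb Z)$, and it has a finite-index subgroup with a finite classifying space.*

*In (1) and (2), the ambient algebraic group can be chosen so that the action on each $H^q(X;\mathbb Q)$ is algebraic. Hence stabilizers of rational or integral cohomology classes are arithmetic.*

In particular, $\mathcal E_A(X)$ is always finitely presented, of type $F_\infty$, residually finite and virtually torsion-free.

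Compared with [ES] and [Ku], part (1) removes the finite kernel and every connectivity assumption on $A$, and it allows $X$ to be non-nilpotent. Part (2), with the final assertion, answers the question of Baues and Grunewald.

Two known examples limit further improvement.

- Part (1) fails for general polycyclic $X$. There is a polycyclic group $\pi$ such that $\mathcal E_*(B\pi)=\mathrm{Aut}(\pi)$ has no arithmetic subgroup of finite index [BG, Theorem 1.2].
- The hypothesis on the higher homotopy groups cannot be dropped. The group $\mathcal E(S^1\vee S^2\vee S^3)$ is not finitely generated [FK].

Theorem A comes from a fibrewise statement, in which the fundamental groups of $A$ and $B$ need not be polycyclic.

**Theorem B.** *Let $A\to X\to B$ be maps with $A$ and $B$ of finite type. Suppose that the homotopy fibres of $X\to B$ are connected and nilpotent, with finitely generated homotopy groups. Assume either that the fibres have finitely many nonzero homotopy groups, or that $X$ is obtained from $A$ by attaching cells of bounded dimension. Then $\mathcal E_A^B(X)$ is arithmetic.*

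*Moreover, if $X^{\mathbb Q}$ is the fibrewise rationalization, then $\mathcal E_A^B(X^{\mathbb Q})=G(\mathbb Q)$ for a linear algebraic group $G$, and $\mathcal E_A^B(X)\to G(\mathbb Q)$ is an arithmetic map.*

For $B$ a point and $A,X$ simply connected, we have $\mathcal E_A(X_{\mathbb Q})=\mathcal E_{A_{\mathbb Q}}(X_{\mathbb Q})$. So Theorem B also contains the rationalization statements of [ES] and [Ku] quoted above.

Theorem B in turn follows from a theorem about diagrams. Call a space *tame* if it is connected and nilpotent, with finitely generated homotopy groups of which only finitely many are nonzero. *Almost finite* simplicial sets are defined in Section 3. They include all simplicial sets with finitely many simplices in each dimension.

**Theorem C.** *Let $D$ be a homotopy coherent diagram of tame spaces, indexed by an almost finite simplicial set. Then $\pi_0\mathrm{Aut}(D)$ is arithmetic. Moreover, $\pi_0\mathrm{Aut}(D_{\mathbb Q})=G(\mathbb Q)$ for a linear algebraic group $G$, and rationalization is an arithmetic map.*

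Finally, we answer the first of the two open questions in the introduction of [Ku], without its hypothesis on the boundary.

**Theorem D.** *Let $M$ be a compact simply connected smooth or topological manifold of dimension at least $5$, with arbitrary boundary. Its mapping class group relative to the boundary maps onto an arithmetic group with finite kernel.*

### Method

We follow Sullivan's Postnikov induction, with two changes. We apply it to a whole diagram at once, and we define the algebraic group by its functor of points. The space $A$ then becomes part of the indexing category and is never rationalized. This is why its components and fundamental groups do not matter.

Removing the finite kernel by profinite completion follows an idea of Serre [Ser], based on [Su1]. The treatment of central quotients and finite extensions in Proposition 2.2 adapts ideas of [BG] and [GP].

We work in the $\infty$-category $\mathcal S$ of spaces, and limits are homotopy limits. We use the following facts from [DDK, Propositions 2.5 and 2.9]. For a fibration with nonempty fibres of finite type, the total space is of finite type if and only if the base is. A connected space with finitely generated higher homotopy groups is of finite type if and only if $B\pi_1$ is. In particular, polycyclic spaces are of finite type.

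## 2. Arithmetic groups

Algebraic groups are linear and defined over $\mathbb Q$. We regard them as functors on commutative $\mathbb Q$-algebras $R$. A *vector group* is a functor $R\mapsto V\otimes R$ with $\dim_{\mathbb Q} V<\infty$. Commutative unipotent groups are vector groups, and homomorphisms between vector groups are linear.

We use the following standard facts [PR], [Ser], [Seg].

- Arithmetic subgroups are preserved by intersection with closed subgroups and by surjective homomorphisms of algebraic groups.
- Arithmetic groups are finitely generated and virtually torsion-free, and they embed in some $\mathrm{GL}_n(\mathbb Z)$. The torsion-free ones have finite classifying spaces.
- Solvable subgroups of $\mathrm{GL}_n(\mathbb Z)$ are polycyclic.

The second half of the next lemma is a special case of a lemma in [Ku].

**Lemma 2.1.** *Let $1\to V\to G\to H\to1$ be a sequence of group-valued functors that is exact for every $R$. Suppose that $V$ is a vector group and $H$ is algebraic. Then $G$ is algebraic. If a short exact sequence $1\to\Lambda\to\Gamma\to\Delta\to1$ maps to the sequence of $\mathbb Q$-points and the two outer maps are arithmetic, then so is the middle map $\rho$.*

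*Proof.* Surjectivity for $R=\mathcal O(H)$ gives a section of $G\to H$ as a map of set-valued functors. So $G\cong V\times H$ is an affine scheme of finite type, and $G$ is algebraic.

The kernel of $\rho$ is finite, and $\Gamma$ is finitely generated. Let $\Theta\subset G(\mathbb Q)$ be arithmetic. After passing to finite-index subgroups, we may assume that $\Theta$ and $\rho(\Gamma)$ have the same image in $H(\mathbb Q)$. Put $L=\Theta\cap V(\mathbb Q)$, which is a lattice.

Each of finitely many generators of $\rho(\Gamma)$ has the form $v\theta$ with $v\in V(\mathbb Q)$ and $\theta\in\Theta$. Choose $m$ such that all these $v$ lie in $\frac1mL$. Then $(\frac1mL)\Theta$ is a group containing $\Theta$ with finite index. It also contains $\rho(\Gamma)$, with finite index because $\rho(\Gamma)\cap V(\mathbb Q)$ contains a lattice. ∎

A *crossed module* is a homomorphism $j\colon\Delta\to\Gamma$ with an action of $\Gamma$ on $\Delta$ such that $j(\gamma\cdot x)=\gamma j(x)\gamma^{-1}$ and $j(y)\cdot x=yxy^{-1}$. Its kernel is central and its image is normal.

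**Proposition 2.2.** *Let $j\colon\Delta\to\Gamma$ be a crossed module with $\Delta$ residually finite, and let $\rho\colon\Delta\to G(\mathbb Q)$ be an arithmetic map. Suppose that for each $\gamma\in\Gamma$ there is an automorphism $a_\gamma$ of $G$ with $\rho(\gamma\cdot x)=a_\gamma\rho(x)$ for all $x\in\Delta$.*

*(a) If $j(\Delta)$ has finite index, then $\Gamma$ is an arithmetic subgroup of an algebraic group $H$. A finite-dimensional representation of $\Gamma$ over $\mathbb Q$ extends to $H$ whenever its pullback to $\Delta$ comes from a representation of $G$.*

*(b) If $j$ is injective and $\Gamma/j(\Delta)$ is virtually polycyclic, then $\Gamma$ embeds in some $\mathrm{GL}_n(\mathbb Z)$ and has a finite-index subgroup with a finite classifying space.*

*Proof.* The group $\Delta$ is finitely generated and residually finite. Replacing it by a characteristic subgroup of finite index, we may assume that $\rho$ is an inclusion, that $\Delta$ is torsion-free, and that its Zariski closure is connected. Replace $G$ by this closure. By density, the $a_\gamma$ now form an action of $\Gamma$ on $G$.

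**(a)** *Step 1: making the kernel unipotent.* Let $C=\ker j$, and let $Z$ be its Zariski closure, which is central in $G$. Write $Z=Z_s\times Z_u$, with $Z_s$ of multiplicative type and $Z_u$ a vector group. Both factors are $\Gamma$-invariant.

The group $Z_s\cap[G,G]$ is finite. To see this, take determinants on the $Z_s$-weight spaces of a faithful complex representation of $G$. Hence the torsion-free group $\Lambda=\Delta\cap Z_s(\mathbb Q)$ embeds in $H_1(\Delta;\mathbb Q)$. Let $W$ be its span.

The group $\Gamma$ acts on $H_1(\Delta;\mathbb Q)$ through the finite group $\Gamma/j(\Delta)$. So there is an equivariant projection onto $W$, which gives an equivariant homomorphism $\lambda\colon\Delta\to W$. Consider
$$\rho'=(\bar\rho,\lambda)\colon\Delta\to G'(\mathbb Q),\qquad G'=(G/Z_s)\times W,$$
where $\bar\rho$ is induced by $\rho$. This map is injective and equivariant. Its image surjects onto $\bar\rho(\Delta)$ and contains $1\times\lambda(\Lambda)$, and $\lambda(\Lambda)$ has finite index in the lattice $\lambda(\Delta)$. So the image has finite index in $\bar\rho(\Delta)\times\lambda(\Delta)$ and is arithmetic.

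*Step 2: dividing by the kernel.* The group $\rho'(C)$ lies in the central vector subgroup $(Z/Z_s)\times W$. It is a lattice in its span $V$, which is $\Gamma$-invariant. Embed $G'$ in $\mathrm{GL}_n$. The coordinates of $g\in V$ in a basis of $\rho'(C)$ are rational polynomials, without constant term, in the entries of $g-1$. Thus some congruence subgroup of $G'(\mathbb Z)$ meets $V(\mathbb Q)$ inside $\rho'(C)$.

Choose a characteristic finite-index subgroup $\Delta_1\subset\Delta$ that maps into this congruence subgroup, and put $G''=G'/V$. The kernel of $\Delta_1\to G''(\mathbb Q)$ is exactly $\Delta_1\cap C$. So $\Gamma_1=j(\Delta_1)$ is an arithmetic subgroup of $G''(\mathbb Q)$. It is normal of finite index in $\Gamma$, and conjugation by any element of $\Gamma$ extends to an automorphism of $G''$.

*Step 3: the finite extension.* Coset representatives $t_1,\dots,t_r$ for $\Gamma_1$ give the usual embedding
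$$\Gamma\hookrightarrow\Gamma_1^r\rtimes S_r\subset\big((G'')^r\rtimes S_r\big)(\mathbb Q).$$
On $\Gamma_1$ it is $x\mapsto(t_k^{-1}xt_k)_k$, which extends to a closed embedding $G''\to(G'')^r$. So $\Gamma_1$ is arithmetic in its Zariski closure $H_1$, which we may view inside $G''$. The closure of $\Gamma$ is the disjoint union $H=\bigsqcup_k t_kH_1$. Hence $\Gamma$ is arithmetic in $H$.

Take a representation as in the statement. The corresponding representation of $G$ is trivial on $C$, and hence on $Z$. So $H_1$ acts through $G''\to G/Z$, extending the action of $\Gamma_1$. Let $t_kh$ act as $t_k$ composed with $h$. This defines a morphism on $H$. It is multiplicative because it is multiplicative on the dense subgroup $\Gamma$.

**(b)** Both conclusions pass to finite-index overgroups. Let $\bar G$ be the adjoint group of $G$ modulo its solvable radical. The image $\bar\Delta$ of $\Delta$ in $\bar G$ is arithmetic and dense. Since $\bar G$ has finite index in $\mathrm{Aut}(\bar G)$, we may assume that $\Gamma$ acts on $\bar G$ through a homomorphism $\psi\colon\Gamma\to\bar G(\mathbb Q)$ extending $\Delta\to\bar\Delta$.

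Embed $\bar G$ in $\mathrm{GL}_n$ so that $\bar\Delta\subset\mathrm{GL}_n(\mathbb Z)$. Let $\mathcal O\subset M_n(\mathbb Z)$ be the additive span of $\bar\Delta$. By density, $\bar G$ acts on $\mathcal O\otimes\mathbb Q$ by conjugation. This action is faithful because $\bar G$ has trivial centre. The group $\psi(\Gamma)$ normalizes $\bar\Delta$, so it preserves the lattice $\mathcal O$. Hence $\bar\Delta$ has finite index in $\psi(\Gamma)$.

Let $P=\ker\psi$. The group $P\cap\Delta$ is solvable, hence polycyclic, so $P$ is virtually polycyclic. Let $L\subset G$ be a semisimple Levi subgroup defined over $\mathbb Q$, and put $\Sigma=\Delta\cap L(\mathbb Q)$. The map $L\to\bar G$ is an isogeny, and $\Sigma$ is torsion-free and arithmetic. Therefore $\Sigma\cap P=1$, and $P\rtimes\Sigma$ has finite index in $\Gamma$.

Replace $P$ by a characteristic poly-$\mathbb Z$ subgroup of finite index. Then $P\rtimes\Sigma$ has a finite classifying space. It embeds in $(P\rtimes\mathrm{Aut}P)\times\Sigma$, and the holomorph $P\rtimes\mathrm{Aut}P$ of a polycyclic group embeds in some $\mathrm{GL}_n(\mathbb Z)$ by [Me]. ∎

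## 3. Diagrams and principal towers

### Finiteness

For a simplicial set $I$, an *$I$-diagram* is a functor $I\to\mathcal S$. Mapping spaces in a functor category are ends of the objectwise mapping spaces. We use the following standard cellular form of this fact.

> **(∗)** Suppose that $I$ is obtained from $I'$ by adjoining one nondegenerate $r$-simplex, with first vertex $x$ and last vertex $y$. Then the restriction $\mathrm{Map}_I(C,E)\to\mathrm{Map}_{I'}(C,E)$ is a pullback of the diagonal $P\to P^{S^{r-1}}$, where $P=\mathrm{Map}(C(x),E(y))$.

Let $\mathcal S_{\le n}$ denote the category of $n$-truncated spaces. Call $I$ *almost finite* if for each $n$ there is a map $I'\to I$ from a finite simplicial set with two properties. It is essentially surjective on homotopy categories, and the restriction
$$\mathrm{Fun}(I,\mathcal S_{\le n})\to\mathrm{Fun}(I',\mathcal S_{\le n})$$
is fully faithful. If $I$ has finitely many simplices in each dimension, its $(n+1)$-skeleton works, by (∗).

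A *coefficient system* is a functor $M$ from $I$ to abelian groups. It determines diagrams $K(M,q)$ of pointed Eilenberg–MacLane spaces. Put $H^q(C;M)=\pi_0\mathrm{Map}(C,K(M,q))$, and let this be zero for $q<0$. At every basepoint we have
$$\pi_i\mathrm{Map}(C,K(M,q))=H^{q-i}(C;M).$$

**Lemma 3.1.** *Let $I$ be almost finite, $C$ a diagram of spaces of finite type, and $M$ a coefficient system of finitely generated groups. Let $R$ be a torsion-free commutative ring.*

*(a) The group $H^q(C;M)$ is finitely generated, and $H^q(C;M)\otimes R\cong H^q(C;M\otimes R)$.*

*(b) If $E$ is a diagram of $n$-truncated spaces with finite $\pi_0$ and finite homotopy groups, then $\mathrm{Map}(C,E)$ has finite $\pi_0$ and finite homotopy groups.*

*(c) The functor $\mathrm{GL}_M\colon R\mapsto\mathrm{Aut}_R(M\otimes R)$ on $\mathbb Q$-algebras is an algebraic group, and $\mathrm{Aut}(M)\to\mathrm{GL}_M(\mathbb Q)$ is an arithmetic map.*

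*Proof.* Each assertion concerns maps into uniformly truncated diagrams. Such maps factor uniquely through the truncation of the source. So we may assume that $I$ is finite. Parts (a) and (b) hold for a single space. They follow in general by induction on the number of simplices, using (∗), long exact sequences and the flatness of $R$.

For (c), the ring $\mathcal O=\mathrm{End}(M)$ is the kernel of a map between finite products of groups $\mathrm{Hom}(M(x),M(y))$. So it is additively finitely generated, and $\mathrm{GL}_M(R)=(\mathcal O\otimes R)^\times$. This is an algebraic group with arithmetic subgroup $\bar{\mathcal O}^\times$, where $\bar{\mathcal O}=\mathcal O/\text{torsion}$.

The map $\mathcal O^\times\to\bar{\mathcal O}^\times$ has finite kernel. If $e>0$ annihilates the torsion, then $1+e\mathcal O\to1+e\bar{\mathcal O}$ is an isomorphism of monoids. So the image contains all units congruent to $1$ modulo $e$, and it has finite index. ∎

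### A canonical tower

A *principal tower* of length $m$ over $I$ is a sequence of cartesian squares of $I$-diagrams
$$\begin{array}{ccc}D_j&\longrightarrow&*\\ \downarrow&&\downarrow\\ D_{j-1}&\xrightarrow{\ \kappa_j\ }&K(M_j,n_j+1)\end{array}\qquad(1\le j\le m).$$
Here $D_0=*$, each $n_j\ge1$, and the $M_j$ are coefficient systems of finitely generated groups.

We regard the tower as a single diagram $T$ on $I\times J_m$. The simplicial set $J_m$ consists of $m$ squares, glued at the vertices that carry $D_1,\dots,D_{m-1}$, and $J_0$ is a point.

**Proposition 3.2.** *Let $D$ be a diagram of tame spaces on an almost finite $I$. There is a principal tower $T$ with top stage $D$, obtained by applying a fixed functor objectwise to $D$, such that*
$$\mathrm{Aut}(T)\simeq\mathrm{Aut}(D)\quad\text{and}\quad\mathrm{Aut}(T_{\mathbb Q})\simeq\mathrm{Aut}(D_{\mathbb Q}).$$

*Proof.* For a connected space, put $\gamma_1\pi_n=\pi_n$ and $\gamma_{c+1}\pi_n=[\pi_1,\gamma_c\pi_n]$. Every map respects these subgroups. Let $\mathcal N_{n,c}$ be the full subcategory of connected nilpotent $n$-truncated spaces with $\gamma_{c+1}\pi_n=0$.

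For $n,c\ge1$, let $\mathcal Q_{n,c}$ be the full subcategory of cartesian squares $Y=Y'\times_E*$ such that:

- $Y\in\mathcal N_{n,c}$ and $Y'\in\mathcal N_{n,c-1}$;
- $E$ is a $K(M,n+1)$;
- the map $\Omega E\to Y$ identifies $M$ with $\gamma_c\pi_nY$.

We claim that evaluation at $Y$ is an equivalence $\mathcal Q_{n,c}\to\mathcal N_{n,c}$.

Given $Y$, attach cells to kill $M=\gamma_c\pi_nY$ and then all homotopy groups above degree $n$. Call the result $Y'$. The group $\pi_1Y$ acts trivially on $\pi_{n+1}(Y',Y)=M$, so $Y\to Y'$ is principal [Ha, Lemma 4.70]. This proves essential surjectivity.

Now take two squares $S_1,S_2$ in $\mathcal Q_{n,c}$. We need two observations.

(i) *The map $\mathrm{Map}(Y_1',Y_2')\to\mathrm{Map}(Y_1,Y_2')$ is an equivalence.* The space $Y_1'$ is built from $Y_1$ by attaching cells of dimension at least $n+1$, and $Y_2'$ is $n$-truncated. So the fibres are empty or contractible. They are nonempty because every map $Y_1\to Y_2'$ kills $\gamma_c\pi_nY_1$.

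(ii) *The space $\mathrm{Map}_*(E_1,E_2)$ is the fibre of $\mathrm{Map}(Y_1',E_2)\to\mathrm{Map}(Y_1,E_2)$.* The pairs $(Y_1',Y_1)$ and $(E_1,*)$ are $n$-connected. By the relative Hurewicz theorem, the map between them is an isomorphism on $H_{n+1}$. So it is an isomorphism on cohomology with coefficients in $M_2$ in degrees at most $n+1$.

Since $S_2$ is cartesian, maps into it are maps of the underlying cospans. Using (ii) and then (i), we get
$$\begin{aligned}\mathrm{Map}(S_1,S_2)&\simeq\mathrm{Map}(Y_1',Y_2')\times_{\mathrm{Map}(Y_1',E_2)}\mathrm{Map}_*(E_1,E_2)\\&\simeq\mathrm{Map}(Y_1,Y_2')\times_{\mathrm{Map}(Y_1,E_2)}*\\&\simeq\mathrm{Map}(Y_1,Y_2).\end{aligned}$$
This proves the claim.

The diagram $D$ takes finitely many values up to equivalence. Choose $n$ and $c$ such that all values are $n$-truncated and satisfy $\gamma_{c+1}\pi_i=0$ for every $i$. Apply the claim successively to
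$$(n,c),\dots,(n,1),(n-1,c),\dots,(1,1).$$
This gives a fully faithful functor $\mathbb T$ from connected nilpotent spaces with these bounds to $\mathrm{Fun}(J_{nc},\mathcal S)$. Put $T=\mathbb T\circ D$. Then $\mathrm{Aut}(T)\simeq\mathrm{Aut}(D)$.

Rationalization is exact on nilpotent groups and commutes with the subgroups $\gamma_c$ [HMR]. So it preserves each $\mathcal Q_{n,c}$, and $T_{\mathbb Q}\simeq\mathbb T\circ D_{\mathbb Q}$. This gives the second equivalence. ∎

## 4. The algebraic group

Fix an almost finite $I$. For a commutative $\mathbb Q$-algebra $R$, let $\mathcal A_R$ be the opposite of the $\infty$-category of unbounded commutative differential graded $R$-algebras. For a space $Y$ of finite type, put
$$c_RY=C^*(Y;\mathbb Q)\otimes R\simeq C^*(Y;R)\in\mathcal A_R.$$
We apply $c_R$ objectwise to diagrams. We use two classical facts [FHT, §15]. Let $M$ be a finitely generated abelian group and let $q\ge2$.

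**(R1)** The algebra $c_RK(M,q)$ is the free augmented algebra on $\mathrm{Hom}(M,R)$ in degree $q$. This is natural in $M$, since the generators are the truncation $\tau^{\le q}$ of the reduced cochains.

**(R2)** (Eilenberg–Moore.) The functor $c_R$ preserves pullbacks $Y\times_{K(M,q)}*$ with $Y$ of finite type.

Both facts follow from the case $R=\mathbb Q$ by base change.

Now let $C$ and $M$ be as in Lemma 3.1, and put $E=K(M,q)$. Apply (R1) objectwise and take ends. This gives equivalences, natural in $R$,
$$\mathrm{Map}(c_RC,c_RE)\simeq\mathrm{Map}(C,K(M\otimes R,q)),\qquad\mathrm{Aut}_*(c_RE)\simeq\mathrm{GL}_M(R).\tag{4.1}$$
The second space is discrete because the reduced cohomology of each $E(x)$ vanishes below degree $q$. Under (4.1), the maps out of $\mathrm{Map}(C,E)$ and $\mathrm{Aut}_*(E)=\mathrm{Aut}(M)$ induced by $c_R$ are given by extension of coefficients.

**Proposition 4.1.** *Let $T$ be a principal tower over $I$. For every $i\ge0$, the functor $G_i(R)=\pi_i\mathrm{Aut}(c_RT)$ is an algebraic group, and $\pi_i\mathrm{Aut}(T)\to G_i(\mathbb Q)$ is an arithmetic map. For $i\ge1$, the group $G_i$ is a vector group.*

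*Proof.* We induct on the length. In length zero, $T$ and $c_RT$ are terminal objects, and all the groups are trivial.

Let $T'$ be $T$ without its last square. Write $\kappa\colon D'\to E=K(M,n+1)$ for the bottom map of that square. Put
$$H^q=H^q(D';M),\quad\Gamma_i=\pi_i\mathrm{Aut}(T),\quad\Gamma_i'=\pi_i\mathrm{Aut}(T'),\quad G_i'(R)=\pi_i\mathrm{Aut}(c_RT').$$
A cartesian square is determined by its cospan. So there is a fibre sequence
$$\mathrm{Aut}(T)\to\mathrm{Aut}(T')\times\mathrm{Aut}_*(E)\to\mathrm{Map}(D',E),$$
in which the second map is the orbit map of $\kappa$. By (R2), the same holds for $c_RT$. These sequences are natural in $R$ and compatible with $c_R$.

By (4.1) and Lemma 3.1(a), their long exact sequences give commutative diagrams of groups with exact rows:
$$\begin{array}{ccccccccc}\Gamma'_{i+1}&\to&H^{n-i}&\to&\Gamma_i&\to&\Sigma_i&\to&1\\ \downarrow&&\downarrow&&\downarrow&&\downarrow\\ G'_{i+1}(R)&\xrightarrow{\partial}&H^{n-i}\otimes R&\to&G_i(R)&\to&S_i(R)&\to&1.\end{array}$$
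The right-hand groups are as follows.

- For $i=0$, $\Sigma_0$ is the stabilizer of $[\kappa]\in H^{n+1}$ in $\Gamma_0'\times\mathrm{Aut}(M)$. Likewise, $S_0(R)$ is the stabilizer of $[\kappa]\otimes1$ in $G_0'(R)\times\mathrm{GL}_M(R)$.
- For $i\ge1$, they are the kernels of $\Gamma_i'\to H^{n+1-i}$ and $G_i'(R)\to H^{n+1-i}\otimes R$.

By induction, $G'_{i+1}$ is the vector group $R\mapsto\Gamma'_{i+1}\otimes R$, and $\Gamma'_{i+1}$ is finitely generated. By the Yoneda lemma, $\partial$ is a homomorphism of vector groups. It is therefore linear, and it equals the map $\Gamma'_{i+1}\to H^{n-i}$ tensored with $R$.

It follows that $\operatorname{coker}\partial$ is a vector group and receives an arithmetic map from the integral cokernel. For the same reason, when $i\ge1$ the group $S_i$ is a vector group and $\Sigma_i\to S_i(\mathbb Q)$ is an arithmetic map.

The action of $G_0'\times\mathrm{GL}_M$ on $R\mapsto H^{n+1}\otimes R$ is natural in $R$, so it is algebraic. Thus $S_0$ is a closed subgroup. Let $\Sigma$ be the preimage of $S_0(\mathbb Q)$ in $\Gamma_0'\times\mathrm{Aut}(M)$. By induction and Lemma 3.1(c), the map $\Sigma\to S_0(\mathbb Q)$ is arithmetic. The group $\Sigma$ permutes the finite set $[\kappa]+\mathrm{Tors}(H^{n+1})$, so $\Sigma_0$ has finite index in it. Hence $\Sigma_0\to S_0(\mathbb Q)$ is arithmetic too.

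Lemma 2.1 now shows that $G_i$ is algebraic and that $\Gamma_i\to G_i(\mathbb Q)$ is an arithmetic map. For $i\ge1$, the group $G_i$ is commutative and unipotent, so it is a vector group. ∎

Let $D$ be as in Theorem C, with its tower $T$ from Proposition 3.2. Setting $G=G_0$, we obtain an arithmetic map
$$\rho\colon\pi_0\mathrm{Aut}(D)\to G(\mathbb Q).\tag{4.2}$$

We can identify its target. For $Z$ of finite type and $Y$ tame, the map
$$\mathrm{Map}(Z,Y_{\mathbb Q})\to\mathrm{Map}(c_{\mathbb Q}Z,c_{\mathbb Q}Y)$$
is an equivalence. This follows from (R1) and (R2) by induction along a principal tower for $Y$. So rational cochains are fully faithful on rationalizations of tame spaces. Therefore
$$G(\mathbb Q)=\pi_0\mathrm{Aut}(T_{\mathbb Q})=\pi_0\mathrm{Aut}(D_{\mathbb Q}),$$
and $\rho$ is rationalization.

## 5. Residual finiteness

**Proposition 5.1.** *For $D$ as in Theorem C, the group $\pi_0\mathrm{Aut}(D)$ is residually finite.*

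*Proof.* Take a principal tower with top stage $D$. Write $E_j=K(M_j,n_j+1)$, and choose $n$ larger than every $n_j+1$. For a space or diagram $Y$ in this tower, put
$$Y_{(k)}=\tau_{\le n}\prod_{p\le k}(\mathbb F_p)_kY,\qquad\widehat Y=\lim_kY_{(k)},$$
where $(\mathbb F_p)_k$ is the $k$th stage of the functorial Bousfield–Kan tower.

We use the following results from [BK, Chapters I, II.5, III and VI.5].

- Each $(\mathbb F_p)_kY$ is connected with finite homotopy groups, for $Y$ connected of finite type.
- The functor $(\mathbb F_p)_\infty$ preserves fibre sequences with connected fibre and simply connected base.
- It takes $K(M,q)$ to $K(M\otimes\mathbb Z_p,q)$ for finitely generated $M$.

Hence $\widehat Y=\prod_p(\mathbb F_p)_\infty Y$ for the spaces in our tower. In particular, $\widehat E_j=K(M_j\otimes\widehat{\mathbb Z},n_j+1)$, and $\widehat D_j\to\widehat D_{j-1}\to\widehat E_j$ is a fibre sequence.

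Put $F(Y)=\mathrm{Map}(D,Y)$ and $\widehat F(Y)=\mathrm{Map}(D,\widehat Y)$. By Lemma 3.1(b) and the Milnor sequence,
$$\pi_i\widehat F(Y)=\lim_k\pi_i\mathrm{Map}(D,Y_{(k)})\qquad(i\ge0),\tag{5.1}$$
and all terms in the limit are finite. So these homotopy groups are profinite, naturally in $Y$.

**Claim.** For $Y=D_j$ or $E_j$, the map $F(Y)\to\widehat F(Y)$ is injective on $\pi_0$. At each point of $F(Y)$ and for each $i\ge1$, the group $\pi_iF(Y)$ is polycyclic and $\pi_i\widehat F(Y)$ is its profinite completion.

Let $Y=E_j$. By Lemma 3.1(a), the maps in question have the form $H\to H\otimes\widehat{\mathbb Z}$ with $H$ finitely generated abelian. Every finite-index subgroup of $H\otimes\widehat{\mathbb Z}$ is open in the usual topology. So every homomorphism from it to a profinite group is continuous. In particular, the topology (5.1) is the usual one. This proves the claim for $E_j$.

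For $D_j$ we use induction on $j$, starting from $D_0=*$. Compare the long exact sequences of
$$F(D_j)\to F(D_{j-1})\to F(E_j)\quad\text{and}\quad\widehat F(D_j)\to\widehat F(D_{j-1})\to\widehat F(E_j).$$
The first shows that $\pi_iF(D_j)$ is polycyclic. All homomorphisms in the second are continuous. For the boundary maps this follows from the previous paragraph, and for the others from naturality.

Profinite completion is exact on polycyclic groups, because all their subgroups are closed in the profinite topology [Seg, Chapter 1]. The five lemma now gives the assertion for $i\ge1$.

Let $f\in F(D_j)$ have image $f'\in F(D_{j-1})$. The fibre of $\pi_0F(D_j)\to\pi_0F(D_{j-1})$ through $f$ is identified with
$$\operatorname{coker}\big(\pi_1(F(D_{j-1}),f')\to\pi_1F(E_j)\big).$$
This is a finitely generated abelian group. The corresponding fibre for $\widehat F$ is its profinite completion, into which it injects. Together with injectivity for $D_{j-1}$, this proves the claim.

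Now let $f$ be a nontrivial element of $\pi_0\mathrm{Aut}(D)$. By the claim and (5.1), there is a $k$ such that the natural map $q\colon D\to D_{(k)}$ satisfies $qf\not\simeq q$. The group $\pi_0\mathrm{Aut}(D)$ acts by precomposition on the finite set $\pi_0\mathrm{Map}(D,D_{(k)})$, and $f$ acts nontrivially. ∎

*Proof of Theorem C.* Section 4 proves the assertion about rationalization. By Proposition 5.1, there is a finite quotient $\Phi$ of $\pi_0\mathrm{Aut}(D)$ into which $\ker\rho$ injects. Then $\pi_0\mathrm{Aut}(D)$ embeds in $(G\times\Phi)(\mathbb Q)$. Its image has finite index in $\operatorname{im}(\rho)\times\Phi$, so it is arithmetic. ∎

## 6. Relative automorphisms

### Truncation

Suppose that $X$ is obtained from $A$ by attaching cells of dimension at most $n$. Let $X\to X'\to B$ be the fibrewise $n$-truncation. Consider the maps
$$\mathrm{Map}_A^B(X,X)\to\mathrm{Map}_A^B(X,X')\leftarrow\mathrm{Map}_A^B(X',X').$$
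The first is bijective on $\pi_0$, because the fibres of $X\to X'$ are $n$-connected. The second is an equivalence. So truncation induces an isomorphism of monoids of components, and hence
$$\mathcal E_A^B(X)\cong\mathcal E_A^B(X').\tag{6.1}$$
The same argument applies after fibrewise rationalization, since $\mathrm{Map}_A^B(X^{\mathbb Q},X^{\mathbb Q})\simeq\mathrm{Map}_A^B(X,X^{\mathbb Q})$.

### Proof of Theorem B

By (6.1), we may assume that the fibres are tame. Represent $A\to B$ by a map of Kan complexes, and form the directed mapping cylinder
$$I=(A\times\Delta^1)\cup_{A\times\{1\}}B.$$
For an $\infty$-category $\mathcal C$ we have
$$\mathrm{Fun}(I,\mathcal C)=\mathrm{Fun}(A,\mathcal C^{\Delta^1})\times_{\mathrm{Fun}(A,\mathcal C)}\mathrm{Fun}(B,\mathcal C).\tag{6.2}$$

Given $n$, choose a map $A'\to B'$ of finite simplicial sets that maps to $A\to B$ by $(n+2)$-connected maps. This is possible because $A$ and $B$ are of finite type. For $\mathcal C=\mathcal S_{\le n}$, the mapping spaces in each of the three terms of (6.2) are section spaces of fibrations with $n$-truncated fibres. They are unchanged by restriction to $A'$ or $B'$. So the cylinder of $A'\to B'$ shows that $I$ is almost finite.

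Under the equivalence $\mathcal S_{/B}\simeq\mathrm{Fun}(B,\mathcal S)$, the space $X$ corresponds to its diagram of fibres $F$. The lift $A\to X$ corresponds to a natural transformation $*\to F|_A$. By (6.2), these data form an $I$-diagram $D$ of tame spaces, equal to a point on $A\times\{0\}$ and to $F$ on $B$. Since the constant diagram $*$ is terminal,
$$\mathrm{Aut}(D)\simeq\mathrm{Aut}_A^B(X)\quad\text{and}\quad\mathrm{Aut}(D_{\mathbb Q})\simeq\mathrm{Aut}_A^B(X^{\mathbb Q}).$$
Now apply Theorem C. ∎

We need two further properties of this construction.

**Lemma 6.1.** *In Theorem B, assume that the fibres are tame. Let $\rho\colon\mathcal E_A^B(X)\to G(\mathbb Q)$ be the map (4.2).*

*(a) The action of $\mathcal E_A^B(X)$ on $H^q(X;\mathbb Q)$ comes from a representation of $G$.*

*(b) Let $\gamma$ be an automorphism of the arrow $X\to B$ under $A$. Then conjugation by $\gamma$ on $\mathcal E_A^B(X)$ is compatible, via $\rho$, with an automorphism of $G$.*

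*Proof.* (a) The limit over $B$ of the algebras $C^*(F(b);R)$ is $C^*(X;R)$, and $X$ is of finite type. So $G(R)$ acts $R$-linearly on $H^q(X;\mathbb Q)\otimes R$, naturally in $R$.

(b) The automorphism $\gamma$ induces a self-equivalence $\phi$ of the $\infty$-category presented by $I$, together with an equivalence $\phi^*D\simeq D$. Conjugation on $\mathrm{Aut}(D)$ is given by applying $\phi^*$ and transporting along this equivalence.

The functors $\mathbb T$ and $c_R$ are applied objectwise, so they commute with $\phi^*$. The same recipe therefore defines an automorphism of $G(R)=\pi_0\mathrm{Aut}(c_R\mathbb TD)$. It is natural in $R$ and compatible with $\rho$. By the Yoneda lemma it is algebraic. ∎

### Passing to a nilpotent cover

**Proposition 6.2.** *Let $X$ be connected with fundamental group $\pi$, and let $A\to X$ be a map with $A$ of finite type. Let $N\lhd\pi$ be preserved by all pointed self-equivalences of $X$. Suppose that the corresponding cover $X_N$ is tame and that $B=B(\pi/N)$ is of finite type. Consider the induced homomorphism $\theta\colon\mathcal E_A(X)\to\mathcal E_A(B)$.*

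*(a) For every finite subgroup $\Phi\subset\mathcal E_A(B)$, the group $\theta^{-1}(\Phi)$ is arithmetic. The ambient group can be chosen to act algebraically on each $H^q(X;\mathbb Q)$.*

*(b) If $A$ is nonempty and the image of $\theta$ is virtually polycyclic, then $\mathcal E_A(X)$ embeds in some $\mathrm{GL}_n(\mathbb Z)$ and has a finite-index subgroup with a finite classifying space.*

*Proof.* The map $\mathrm{Map}(B,B)\to\mathrm{Map}(X,B)$ is an equivalence onto the components of maps that kill $N$. Hence $\mathrm{Aut}_A(X\to B)\simeq\mathrm{Aut}_A(X)$. This gives a fibre sequence of grouplike monoids
$$\mathrm{Aut}_A^B(X)\to\mathrm{Aut}_A(X)\to\mathrm{Aut}_A(B).$$
Conjugation makes $j\colon\mathcal E_A^B(X)\to\mathcal E_A(X)$ a crossed module with image $\ker\theta$.

The fibre of $X\to B$ is $X_N$. By Theorem B and Lemma 6.1(b), the crossed module satisfies the standing hypotheses of Proposition 2.2. For (a), apply Proposition 2.2(a) with $\Gamma=\theta^{-1}(\Phi)$, and use Lemma 6.1(a).

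If $A$ is nonempty, then $\mathrm{Aut}_A(B)$ has contractible components, because $B$ is connected and aspherical. So $j$ is injective, and Proposition 2.2(b) gives (b). ∎

Taking $N=1$ and using (6.1) gives a result with no hypothesis on the fundamental group.

**Corollary 6.3.** *Let $X$ be a connected finite complex with finitely generated higher homotopy groups, and let $A$ be any subcomplex. The kernel of $\mathcal E_A(X)\to\mathcal E_A(B\pi_1X)$ is arithmetic. If $\mathcal E_A(B\pi_1X)$ is finite, then $\mathcal E_A(X)$ is arithmetic. This holds, for example, when $A$ is connected and $\pi_1A\to\pi_1X$ is onto.*

For polycyclic spaces we choose $N$ as follows.

**Lemma 6.4.** *Let $X$ be polycyclic with finitely many nonzero homotopy groups, and let $\pi=\pi_1X$. There is a normal subgroup $N\lhd\pi$, preserved by all pointed self-equivalences, such that:*

- *$X_N$ is tame;*
- *$Q=\pi/N$ is virtually abelian;*
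- *$\mathcal E(X)$ has finite image in $\mathrm{Out}(Q)$.*

*Proof.* Choose a finite series of characteristic subgroups of $\pi$ whose factors are finite or finitely generated free abelian. Let $U$ be the direct sum of the complexifications of the free abelian factors and of the groups $\pi_iX$ for $i\ge2$. This is a finite-dimensional representation of $\pi$.

By the Lie–Kolchin theorem, there is a characteristic finite-index subgroup $P\subset\pi$ that acts on $U$ by triangular matrices. We may also assume that $P$ acts trivially on the finite factors of the series and on the torsion of each $\pi_iX$ with $i\ge2$. Let $\chi_1,\dots,\chi_s\colon P\to\mathbb C^\times$ be the distinct diagonal characters, and put
$$N=\bigcap_k\ker\chi_k.$$
Then $P/N$ is a finitely generated abelian group.

The group $N$ acts unipotently on $U$ and trivially on the finite groups just listed. So it acts nilpotently on every $\pi_iX$ and on every factor of the series. Hence $N$ is nilpotent and $X_N$ is tame.

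A pointed self-equivalence $f$ acts linearly on $U$, with $f_*(gu)=f_*(g)f_*(u)$. By the Jordan–Hölder theorem, it permutes the $\chi_k$. So $\mathcal E_*(X)$ preserves $N$ and acts on $P/N\subset(\mathbb C^\times)^s$ through a finite permutation group. Inner automorphisms of $\pi$ are induced by pointed self-equivalences, so $N$ is normal.

A finite-index subgroup of $\mathcal E_*(X)$ thus acts trivially on both $P/N$ and $\pi/P$. Automorphisms of $Q$ with this property correspond to cocycles in $Z^1(\pi/P;P/N)$, and coboundaries give inner automorphisms. The group $H^1(\pi/P;P/N)$ is finite. Since $\mathcal E_*(X)$ surjects onto $\mathcal E(X)$, the last assertion follows. ∎

### Proof of Theorem A

If $A$ and $X$ are finite complexes, replace $X$ by the mapping cylinder and then by a Postnikov stage above its dimension. By (6.1), this changes neither $\mathcal E_A(X)$ nor $\mathcal E(X)$. It also preserves cohomology up to that dimension. So we may assume that $X$ has finitely many nonzero homotopy groups.

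For a quotient $Q$ of $\pi_1X$, the space $BQ$ is of finite type, and there is an exact sequence
$$\pi_1\mathrm{Map}(A,BQ)\to\mathcal E_A(BQ)\to\mathrm{Out}(Q).\tag{6.3}$$
The first group is a finite product of centralizers in $Q$, one for each component of $A$.

(1) Choose a characteristic finite-index subgroup $N\subset\pi_1X$ such that $X_N$ is nilpotent, and put $Q=\pi_1X/N$. By (6.3), $\mathcal E_A(BQ)$ is finite. Apply Proposition 6.2(a).

(2) Take $N$ from Lemma 6.4 and $A=\emptyset$. Then $\theta$ has finite image. Apply Proposition 6.2(a).

(3) Take the same $N$. By Proposition 6.2(a), $\ker\theta$ is arithmetic. By Lemma 6.4 and (6.3), the image of $\theta$ has a finite-index subgroup that is a subquotient of $Q^{\pi_0A}$. So the image is finitely generated and virtually abelian. The remaining assertions follow from Proposition 6.2(b) if $A$ is nonempty, and from (2) if $A$ is empty.

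In (1) and (2), Proposition 6.2(a) also gives the algebraic action on cohomology. The stabilizer of a rational class is therefore the intersection of an arithmetic subgroup with a closed subgroup. The stabilizer of an integral class has finite index in the stabilizer of its rational image, because $H^q(X;\mathbb Z)$ has finite torsion. ∎

## 7. Mapping class groups

We prove Theorem D by combining Theorem B with the surgery argument that Sullivan used for closed manifolds [Su2, §13].

Let $d=\dim M$, write $\partial=\partial M$, and let $\mathrm{CAT}$ be $\mathrm O$ or $\mathrm{Top}$. By Cerf's theorem [Ce] and its topological version (see [Ku, §4.1]), the mapping class group $\mathrm{Mod}(M)$ equals the group of pseudoisotopy classes relative to the boundary.

Put $B=\tau_{\le d}B\mathrm{SCAT}$, and let $M\to B$ classify the oriented stable tangent bundle. Both spaces are simply connected and of finite type. So the fibre is connected and nilpotent, with finitely generated homotopy groups. By Theorem B, the group $\Delta=\mathcal E_\partial^B(M)$ is arithmetic. The stable derivative defines a homomorphism $\mathrm{Mod}(M)\to\Delta$. It suffices to show that this has finite kernel and finite-index image.

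For $k=0,1$, let $\mathscr S_k$ be the structure set of $M\times[0,1]^k$ relative to its boundary. Put $\mathscr B_k=[\Sigma^k(M/\partial),B]$. Since $B$ is an infinite loop space, subtracting the tangent bundle identifies $\mathscr B_k$ with $\pi_k\mathrm{Map}_\partial(M,B)$.

Define $t_k\colon\mathscr S_k\to\mathscr B_k$ by sending a structure $h\colon N\to M\times[0,1]^k$ to the relative difference class $(h^{-1})^*TN-T(M\times[0,1]^k)$. Up to sign, this is the image of its normal invariant under $\mathrm G/\mathrm{CAT}\to B$.

By the $h$-cobordism theorem, elements of $\mathscr S_1$ are represented by an automorphism of $M$ together with a homotopy to the identity. We obtain the usual commutative diagram with exact rows:
$$\begin{array}{ccccccccc}\pi_1\mathrm{Aut}_\partial(M)&\to&\mathscr S_1&\to&\mathrm{Mod}(M)&\to&\mathcal E_\partial(M)&\to&\mathscr S_0\\ \|&&\downarrow{\scriptstyle t_1}&&\downarrow&&\|&&\downarrow{\scriptstyle t_0}\\ \pi_1\mathrm{Aut}_\partial(M)&\to&\mathscr B_1&\to&\Delta&\to&\mathcal E_\partial(M)&\to&\mathscr B_0.\end{array}$$
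The last horizontal maps are orbit maps, and $t_0$ is equivariant.

We now use the surgery exact sequence [Wa, Chapter 10], [KS]:
$$L_{d+k+1}(\mathbb Z)\to\mathscr S_k\xrightarrow{\eta}[\Sigma^k(M/\partial),\mathrm G/\mathrm{CAT}]\xrightarrow{\sigma}L_{d+k}(\mathbb Z).$$
The group $L_{d+k+1}(\mathbb Z)$ acts by connected sum with homotopy spheres. Its orbits are therefore finite, and $\eta$ is finite-to-one. The fibre of $\mathrm G/\mathrm{CAT}\to B\mathrm{SCAT}$ has finite homotopy groups, and $M/\partial$ has no cohomology above degree $d$. So $t_0$ is finite-to-one.

For $k=1$ the surgery sequence is a sequence of groups. The group of normal invariants is finitely generated abelian, with rationalization
$$\bigoplus_{i>0}H^{4i-1}(M,\partial;\mathbb Q).$$
This space surjects onto $\mathscr B_1\otimes\mathbb Q$. The kernel is the summand with $4i=d+1$, or zero if there is no such $i$. That summand comes from $\pi_{d+1}(\mathrm G/\mathrm{CAT})$ by collapsing onto the top cell, so $\sigma$ maps it isomorphically onto $L_{d+1}(\mathbb Z)\otimes\mathbb Q$. Hence $\ker\sigma\to\mathscr B_1$ is a rational isomorphism of finitely generated abelian groups. So $t_1$ has finite kernel and finite-index image.

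The kernel of $\mathrm{Mod}(M)\to\Delta$ is the image of $\ker t_1$, and is therefore finite. The image of $\mathrm{Mod}(M)$ meets $\ker(\Delta\to\mathcal E_\partial(M))$ in a finite-index subgroup, because $t_1$ has finite-index image. Finally, the images of $\mathrm{Mod}(M)$ and $\Delta$ in $\mathcal E_\partial(M)$ are the stabilizers of the basepoints of $\mathscr S_0$ and $\mathscr B_0$. The first has finite index in the second, because $t_0$ is finite-to-one. So $\mathrm{Mod}(M)$ has finite-index image in $\Delta$. ∎

In the smooth case the finite kernel in Theorem D cannot be removed [KRW].
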